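# A short proof that throughput suboptimal many-server systems can keep their buffers empty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Shaikhet proved that a critically loaded many-server system with a throughput suboptimal fluid model can be controlled so that customers wait only during a vanishing part of any finite time interval. We give a short, self-contained proof. The policy is a function of the current state, and its analysis consists of two drift inequalities and Gronwall's lemma. The proof also shows that the expected time with a nonempty buffer is $O(n^{-1/2})$, an order that cannot be improved under the hypotheses of the theorem.

## 1. Introduction

**Known results.** Atar, Mandelbaum and Shaikhet [1] discovered that some critically loaded many-server systems can be run as if they were underloaded. If the graph of activities has a suitable cycle of negative signed weight, all buffers can be kept empty throughout any interval $[t_0,T]$, $t_0>0$, with probability tending to one.

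Atar and Shaikhet [2, Theorem 1] assumed only the weaker condition of *throughput suboptimality*. They proved that the time in $[0,T]$ during which some buffer is nonempty can be made to tend to zero in probability. This is the theorem we reprove. Shaikhet [3] later obtained a form of converse for systems with two classes or two pools.

The only earlier proof of the theorem that I know is the one in [2, Sections 3–5]. It has three stages:

1. It characterizes throughput suboptimality by signed paths in a graph.
2. It uses such a path to control a perturbed fluid model. The control switches at recursively defined times, and the lengths and number of the resulting intervals are estimated.
3. It transfers this history-dependent control to the queueing system by means of stopping times, and then proves that the control is adapted.

**What is new.** The proof below needs none of these stages. It takes the allocation supplied by the definition of suboptimality and uses it, near the fluid state, exactly when there are more customers than servers. Switches are never counted. Instead, the balance equation for the total number of customers bounds the *total* time spent in this allocation by the integrated distance from the fluid state. Gronwall's lemma then controls both quantities. The estimate holds pathwise for every $n$, without localization.

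The conclusion is also somewhat stronger than in [2]. The policy is a stationary feedback rule, and the bounds hold in expectation. They are at scale $\sqrt n$, whereas [2] works at scale $\sqrt n\log n$. The graph of basic activities need only be connected.

**Borrowed ideas.** Alternating between a high-throughput allocation and a queue-free one is the strategy described after Theorem 1 of [2]. Feedback that acts when the number of customers reaches about the number of servers, imitating Skorokhod reflection, is used in [1] under the cycle condition. Step 3 below adapts the standard estimate for reflection in a half-space. Formula (4) is an explicit version of the linear map $G$ used in [1, 2]. That the tree assumption is inessential is remarked, in the setting of the converse, in [3].

The only outside results used are Gronwall's lemma, Doob's $L^2$ inequality, Wald's identity and the elementary renewal theorem.

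## 2. The model and the theorem

Let $\mathcal I$ (customer classes) and $\mathcal J$ (server pools) be disjoint finite sets. Let $\mathcal E\subset\mathcal I\times\mathcal J$ be the set of *activities*, the pairs for which service is possible. We write $\|\cdot\|$ for the $\ell^1$ norm of a vector or matrix, and $e\cdot x$ for the sum of the coordinates of $x$. The *margins* of an $\mathcal I\times\mathcal J$ matrix $\phi$ are
$$\phi[i]=\sum_j\phi_{ij}\quad(i\in\mathcal I),\qquad \phi[j]=\sum_i\phi_{ij}\quad(j\in\mathcal J).$$

In the $n$th system, pool $j$ has $N_j^n$ servers. Class-$i$ customers arrive according to $A_i^n(t)=A_i(\lambda_i^nt)$, where $\lambda_i^n>0$ and $A_i$ is a renewal process whose interarrival times are positive, with mean one and finite variance. Services are generated by Poisson processes $S_{ij}^n$ with rates $\mu_{ij}^n$, positive on $\mathcal E$ and zero elsewhere. These processes are independent, and the initial state $X^n(0)\in\mathbb Z_+^{\mathcal I}$ is deterministic.

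An *allocation at* $x\in\mathbb Z_+^{\mathcal I}$ is a nonnegative integer matrix $\phi$ that vanishes off $\mathcal E$ and satisfies $\phi[i]\le x_i$ and $\phi[j]\le N_j^n$ for all $i,j$. A (preemptive) *policy* is a right-continuous process $\Psi^n$ such that $\Psi^n(t)$ is an allocation at the state $X^n(t)$ given by
$$X_i^n(t)=X_i^n(0)+A_i^n(t)-\sum_jS_{ij}^n\Big(\int_0^t\Psi_{ij}^n(s)\,ds\Big),\tag{1}$$
and $\Psi^n(t)$ is measurable with respect to $\sigma\{X^n(s),A^n(s):s\le t\}$. This is [2, Definition 1]. The number of class-$i$ customers waiting is $Y_i^n(t)=X_i^n(t)-\Psi^n(t)[i]$.

Any map $F$ that assigns to each $x$ an allocation at $x$ defines a policy $\Psi^n(t)=F(X^n(t))$. To construct it, hold the allocation fixed until one of the counting processes in (1) jumps, update it, and repeat. There are at most $\sum_iA_i^n(T)+\sum_{i,j}S_{ij}^n(N_j^nT)<\infty$ jumps in $[0,T]$. The state stays nonnegative, because an activity completes services one at a time and only when it is occupied. Right-continuity and measurability are immediate.

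The fluid model consists of numbers $\lambda_i,\nu_j>0$, rates $\mu_{ij}$ that are positive on $\mathcal E$ and zero elsewhere, and a matrix $\psi^*\ge0$ that vanishes off $\mathcal E$. Put $x_i^*=\psi^*[i]$, and call $(i,j)$ a *basic edge* if $\psi^*_{ij}>0$. We assume the following.

**(A1) Critical balance.** For all $i,j$, we have $\psi^*[j]=\nu_j$ and $\sum_j\mu_{ij}\psi_{ij}^*=\lambda_i$.

**(A2) Pooling.** The basic edges form a connected graph on $\mathcal I\cup\mathcal J$.

**(A3) Scaling.** There is a constant $c$ such that, for all $i,j,n$,
$$\max\big\{|\lambda_i^n-n\lambda_i|,\ n|\mu_{ij}^n-\mu_{ij}|,\ |N_j^n-n\nu_j|,\ |X_i^n(0)-nx_i^*|\big\}\le c\sqrt n .$$

**(A4) Throughput suboptimality.** There is a matrix $\psi\ge0$ with $\psi[i]\le x_i^*$ and $\psi[j]\le\nu_j$ for all $i,j$, and $\sum_{i,j}\mu_{ij}\psi_{ij}>\sum_i\lambda_i$.

The hypotheses of [2, Theorem 1] imply these, with $\psi_{ij}^*=\xi^*_{ij}\nu_j$ and $\psi_{ij}=\xi_{ij}\nu_j$ in the notation of that paper. It assumes in addition that the basic edges form a tree and that $\xi^*$ minimizes the maximal pool load.

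(Our convention that $\psi^*$ vanishes off $\mathcal E$ is automatic in [2]. Otherwise, deleting an entry off $\mathcal E$ would give some pool spare capacity. A pool with spare capacity can take a little work from any pool with which it shares a class through basic edges, leaving both with spare capacity. By connectedness every load could be made less than one, contradicting minimality.)

**Theorem.** *Assume (A1)–(A4). There are policies $\Psi^n(t)=F^n(X^n(t))$ and a constant $C$ such that, for all $n\ge1$ and $T>0$,*
$$\mathbb E\Big[\sup_{t\le T}\|X^n(t)-X^n(0)\|+n\int_0^T\mathbf 1\{e\cdot Y^n(t)>0\}\,dt\Big]\le C\exp(CT)\sqrt n.\tag{2}$$
*In particular, by Markov's inequality, for every $T>0$ and $\varrho>1/2$,*
$$\int_0^T\mathbf 1\{e\cdot Y^n(t)>0\}\,dt\to0\qquad\text{and}\qquad n^{-\varrho}\sup_{t\le T}\|X^n(t)-X^n(0)\|\to0$$
*in probability as $n\to\infty$.*

These two limits are the full conclusion of [2, Theorem 1].

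## 3. Proof

We drop the superscript $n$ from $X,Y,\Psi,N$ and $F$. The constant $C$ may change from line to line, but it never depends on $n,x,t,T$ or the sample path. Integer parts of matrices are taken entrywise. Put
$$d(x)=\|x-nx^*\|+\sqrt n .$$
By (A1), every $x_i^*$ is positive and $e\cdot x^*=e\cdot\nu$.

### Step 1. The policy

*A fast allocation.* Take $\psi$ from (A4), set its entries off $\mathcal E$ to zero, and multiply it by a number slightly less than one. We may thus assume that
$$\psi[i]<x_i^*,\qquad\psi[j]<\nu_j,\qquad\delta:=\sum_{i,j}\mu_{ij}\psi_{ij}-\sum_i\lambda_i>0.\tag{3}$$
The fast allocation will be $\lfloor n\psi\rfloor$.

*An allocation that serves everyone.* Fix a pool $r$. For each vertex $v\ne r$, use (A2) to choose a simple path of basic edges from $v$ to $r$. Let $P^v$ be the matrix with entries $+1,-1,+1,\dots$ on the successive edges of this path and $0$ elsewhere. Its margin is $1$ at $v$, and $0$ at every vertex other than $v$ and $r$. With $K=\lfloor n\psi^*\rfloor$, define
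$$\Phi(x)=K+\sum_{i\in\mathcal I}\big(x_i-K[i]\big)P^i+\sum_{j\in\mathcal J\setminus\{r\}}\big(N_j-K[j]\big)P^j.\tag{4}$$
This is an integer matrix supported on the basic edges. Its margin is $x_i$ at each class $i$ and $N_j$ at each pool $j\ne r$. Its margin at $r$ is therefore $N_r+e\cdot x-e\cdot N$. By (A1) and (A3), every coefficient in (4) is at most $Cd(x)$ in absolute value, so
$$\|\Phi(x)-n\psi^*\|\le Cd(x).\tag{5}$$

*Feasibility.* Fix $\varepsilon>0$, independent of $n$, so small that both of the following hold whenever $d(x)\le\varepsilon n$.

- The matrix $\lfloor n\psi\rfloor$ is an allocation at $x$. This is possible by (3), since $x_i\ge n(x_i^*-\varepsilon)$ and $N_j\ge n\nu_j-c\sqrt n\ge n(\nu_j-c\varepsilon)$.
- The matrix $\Phi(x)$ is nonnegative. This is possible by (5), since $\Phi_{ij}(x)\ge n(\psi_{ij}^*-C\varepsilon)$ on each basic edge.

If $d(x)\le\varepsilon n$ and $e\cdot x\le e\cdot N$, then $\Phi(x)$ is an allocation at $x$ under which nobody waits. We may therefore define the policy by
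$$F(x)=\begin{cases}
\Phi(x)&\text{if }d(x)\le\varepsilon n\text{ and }e\cdot x\le e\cdot N\quad(\textit{normal states}),\\
\lfloor n\psi\rfloor&\text{if }d(x)\le\varepsilon n\text{ and }e\cdot x>e\cdot N\quad(\textit{fast states}),\\
0&\text{if }d(x)>\varepsilon n\quad(\textit{far states}).
\end{cases}$$

### Step 2. Two drift inequalities

Let $\chi(x)$ be the indicator that $x$ is fast, and let $q(x)$ be the indicator that $F(x)$ leaves some customer waiting. Define the drift
$$b_i(x)=\lambda_i^n-\sum_j\mu_{ij}^nF_{ij}(x).$$
We claim that, for every state $x$,
$$\|b(x)\|+nq(x)\le Cd(x)+Cn\chi(x),\tag{6}$$
$$e\cdot b(x)\le Cd(x)-\delta n\chi(x).\tag{7}$$

Since $F_{ij}(x)\le N_j\le Cn$, the left side of (6) is always at most $Cn$. For the same reason, (A1) and (A3) give
$$\Big|b_i(x)-\sum_j\mu_{ij}\big(n\psi_{ij}^*-F_{ij}(x)\big)\Big|\le C\sqrt n\le Cd(x).\tag{8}$$
We check the three kinds of state.

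- *Normal.* Here $q(x)=0$, and $\|b(x)\|\le Cd(x)$ by (5) and (8). Both inequalities follow.
- *Far.* Here $n<d(x)/\varepsilon$, so $\|b(x)\|+nq(x)\le Cd(x)$. Both inequalities follow.
- *Fast.* Inequality (6) holds because $\chi(x)=1$. Summing (8) over $i$ and using (A1) and (3) gives (7):
$$e\cdot b(x)\le n\sum_i\lambda_i-\sum_{i,j}\mu_{ij}\lfloor n\psi_{ij}\rfloor+Cd(x)\le-\delta n+Cd(x).$$

### Step 3. A pathwise estimate

Fix $T$, and put
$$R=\sqrt n+\sum_i\sup_{t\le T}|A_i^n(t)-\lambda_i^nt|+\sum_{i,j}\ \sup_{u\le N_jT}|S_{ij}^n(u)-\mu_{ij}^nu|.$$
For $t\le T$ we have $\int_0^t\Psi_{ij}(s)\,ds\le N_jT$. Centering the counting processes in (1) therefore gives
$$X(t)-X(0)=\int_0^tb(X(s))\,ds+W(t),\qquad\text{where }\|W(t)\|\le R.\tag{9}$$
Consider the continuous nondecreasing functions
$$L(t)=n\int_0^t\chi(X(s))\,ds,\qquad D(t)=R+\int_0^td(X(s))\,ds.$$
The key estimate is
$$L(t)\le CD(t)\qquad\text{for all }t\le T.\tag{10}$$

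Suppose first that $X(t)$ is fast. By (A3) and $e\cdot x^*=e\cdot\nu$,
$$e\cdot X(t)>e\cdot N\ge e\cdot X(0)-C\sqrt n.$$
Together with (9) and (7), this gives
$$-C\sqrt n\le e\cdot X(t)-e\cdot X(0)\le CD(t)-\delta L(t).$$
Since $\sqrt n\le D(t)$, inequality (10) holds at such a time $t$.

For general $t$, let $t'$ be the supremum of the times in $[0,t]$ at which $X$ is fast. If there are no such times, then $L(t)=0$. Otherwise (10) holds at $t'$ by continuity, and $L(t)=L(t')\le CD(t')\le CD(t)$. This proves (10).

Now (9), (6) and (10) give, for $t\le T$,
$$\|X(t)-X(0)\|+n\int_0^tq(X(s))\,ds\le CD(t)+CL(t)\le CD(t).\tag{11}$$
Since $d(X(0))\le C\sqrt n$, it follows that $d(X(t))\le CD(t)$. Hence $D(t)\le R+C\int_0^tD(s)\,ds$, and Gronwall's lemma yields $D(T)\le R\exp(CT)$. Substituting in (11), we obtain
$$\sup_{t\le T}\|X(t)-X(0)\|+n\int_0^T\mathbf 1\{e\cdot Y(t)>0\}\,dt\le C\exp(CT)\,R.\tag{12}$$

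### Step 4. The size of the noise

The variable $R$ does not involve the policy, and its estimate is standard. Let $A$ be a renewal process with positive interarrival times $U_k$ of mean one and variance $\sigma^2<\infty$. Then
$$\mathbb E\sup_{t\le u}|A(t)-t|\le C\sqrt{1+u}\qquad\text{for all }u\ge0,\tag{13}$$
with $C$ depending only on the law of $U_1$.

To see this, let $M_k=\sum_{l\le k}(U_l-1)$ and $\tau=A(u)+1$. Then $\tau$ is a stopping time for $(U_k)$, and $\mathbb E\tau\le C(1+u)$ by the elementary renewal theorem. If $t\le u$ and $k=A(t)$, then $k+M_k\le t<k+1+M_{k+1}$. Thus $|A(t)-t|\le1+\max_{l\le\tau}|M_l|$. Doob's inequality and Wald's second-moment identity give $\mathbb E\max_{l\le\tau}M_l^2\le4\sigma^2\,\mathbb E\tau$, and (13) follows.

After a linear time change, each nonzero supremum in $R$ has the form in (13), with $u=\lambda_i^nT$ or $u=\mu_{ij}^nN_jT$. In both cases $u\le CnT$, and the interarrival law does not depend on $n$. Hence $\mathbb ER\le C\sqrt{n(1+T)}$. Taking expectations in (12) proves (2). ∎

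## 4. Two complements

Neither of the following is used in the proof above.

**The order $n^{-1/2}$ is sharp.** Assumption (A3) allows $e\cdot X^n(0)\ge e\cdot N^n+\sqrt n$. In that case, under any policy, somebody waits until at least $\sqrt n$ customers have departed. The number of departures by time $t$ is at most $\sum_{i,j}S_{ij}^n(N_j^nt)$, whose mean is at most $C_0nt$ for a constant $C_0$. Put $t_n=1/(2C_0\sqrt n)$. By Markov's inequality, with probability at least $1/2$ some buffer is nonempty throughout $[0,t_n]$. The expected time in $[0,T]$ with a nonempty buffer is therefore at least $\frac12\min(T,t_n)$.

**The path criterion.** The characterization of suboptimality in [2, Theorem 2] also has a short proof, by the classical method of potentials for the transportation problem.

Assume (A1), and suppose that the basic edges form a tree. For each pair $(i,j)$ that is not a basic edge, let $Q^{ij}$ be the matrix with entries $+1,-1,\dots,+1$ along the tree path from $i$ to $j$, entry $-1$ at $(i,j)$, and zeros elsewhere. All its margins vanish. The numbers $w_{ij}=\sum_{k,l}\mu_{kl}Q^{ij}_{kl}$ are the signed weights of the "simple paths" of [2], which are called closed if $\mu_{ij}>0$ and open otherwise. The criterion states that *(A4) holds if and only if some $w_{ij}$ is negative.*

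If $w_{ij}<0$, then $\psi=\psi^*-sQ^{ij}$ satisfies (A4) for small $s>0$.

Conversely, suppose that every $w_{ij}\ge0$. Since the basic edges form a tree, there are numbers $u_i,v_j$ with $u_i+v_j=\mu_{ij}$ on every basic edge and $\min_iu_i=0$. Telescoping gives $w_{ij}=u_i+v_j-\mu_{ij}$, so $\mu_{ij}\le u_i+v_j$ for all pairs. Taking an $i$ with $u_i=0$ shows that every $v_j\ge0$. Hence any $\psi\ge0$ with $\psi[i]\le x_i^*$ and $\psi[j]\le\nu_j$ satisfies
$$\sum_{i,j}\mu_{ij}\psi_{ij}\le\sum_iu_ix_i^*+\sum_jv_j\nu_j=\sum_{i,j}\mu_{ij}\psi^*_{ij}=\sum_i\lambda_i,$$
and (A4) fails.
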